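# Anomaly Inflow on Closed Membranes and the Quark Condensate in the QCD Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thacker and Xiong formulated the axial $U(1)$ anomaly as inflow on codimension-one membranes, and proposed that the associated surface modes form the chiral condensate. Their inflow condition was imposed as a definition, and the condensate remained a conjecture. Here we derive an exact inflow law for closed membranes of any shape and for finite transverse displacements. The inflow is carried by a gauge invariant quark current, which is bounded at each point by the local condensate. It follows that the Banks-Casher condensate is at least the fluctuation of the topological charge inside a membrane, at fixed exterior field, divided by the membrane's area. For $SU(N_c)$ lattice gauge fields coupled to continuum quarks, we prove that this bound is strictly positive at every coupling and temperature, with any number of massive sea quarks. Unless exact zero modes have finite density, the pion correlator has diverging range in the valence chiral limit. The results hold at fixed lattice spacing.

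## I. Introduction

Large-$N_c$ arguments [1] and Monte Carlo studies [2] both point to a role for codimension-one structures in the QCD vacuum. Thacker and Xiong [3] described such membranes by anomaly inflow [4]. The gauge fields on the two sides are matched by a gauge transformation $g$, and the local theta parameter is defined to transform against the Chern-Simons current,
$$\delta(\partial_\mu\theta)=-\delta K_\mu . \tag{1}$$
By considering rotations and small fluctuations of a flat membrane, they related its surface currents to its transverse motion. They identified $\partial_\mu\theta$ with the axial current, and suggested that the same mechanism produces a condensate and massless Goldstone propagation. They did not derive either conclusion from the Dirac operator.

Inflow on theta walls is now much better understood. Generalized anomalies constrain the theory on the wall [5], and domain wall fermions reproduce the index of a region with boundary [6]. These results do not bound the density of near-zero Dirac modes, which determines the condensate $\Sigma$ [7].

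Let $\nu(\lambda)$ be the mean number of modes per unit volume with $|\lambda_k|\le\lambda$. A condensate requires $\nu$ to be at least of order $\lambda$, whereas the general bound of Vafa and Witten [8] gives $\nu\ge c\lambda^4$. A condensate has been proved for staggered quarks at infinite coupling [9]. Arguments from anomaly matching [10] assume confinement.

That topological fluctuations should create a condensate is the central idea of the instanton liquid model [11]. A near-zero spectral peak is seen even above the deconfinement temperature [12]. Kovács has argued from an instanton gas that a nonzero topological susceptibility always implies such modes [13], which is the closest earlier statement to ours. Model-independent work has instead constrained the spectrum by assuming chiral restoration [14], and the survival of the peak at small nonzero quark mass is disputed [15].

In this paper we obtain the condensate from inflow, with no model of the vacuum. Consider two gauge fields $A,A'$ on a torus which coincide outside a set $B$. Let $M=\partial\Omega$ be a closed membrane surrounding $B$, that is, a Wilson bag [16]. Choose a nonsingular gauge for each field on $\Omega$. On $M$ the potentials are then related by a gauge transformation, $A'=A^g$. With $\partial\cdot K$ normalized to the topological charge density, the total charges differ by
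$$n\equiv Q'-Q=\oint_M\delta K\cdot dS . \tag{2}$$
This is the winding number of $g$, the cocycle of Ref. [3] evaluated on a closed surface.

Our first result replaces (1). For a quark of any mass $m>0$ we construct a gauge invariant axial current $j_\mu$ such that
$$\oint_M (j+\delta K)\cdot dS=\int_\Omega (p'-p), \tag{3}$$
$$|j_\perp|\le\sqrt{\sigma\sigma'},\qquad |p|\le m\sigma,\qquad |p'|\le m\sigma' . \tag{4}$$
Here $\sigma(x)$ is the local condensate in the field $A$, and $p(x)$ is $m$ times the pseudoscalar density. Primes refer to $A'$. When the mass term is negligible, (3) is the integrated form of (1), and (4) shows that a winding number cannot be supported without a condensate on the membrane.

Next we draw $A$ from the path integral and obtain $A'$ by redrawing the field in $B$ with the exterior held fixed. Define the bag susceptibility $\chi_B$ by
$$\sqrt{\chi_B|B|}=\left\langle\sqrt{{\rm Var}(Q\,|\,{\rm ext})}\right\rangle , \tag{5}$$
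where bars denote volume or area. Our second result is
$$\Sigma_0\equiv\liminf_{m\to0}\lim_{V\to\infty}\Sigma(m)\;\ge\;\frac{\sqrt{2\chi_B|B|}}{|M|}. \tag{6}$$
The ensemble is held fixed as $m\to0$, so $m$ is a valence mass. If the spectral density $\rho(0)=\lim\nu(\lambda)/2\lambda$ exists, finite or infinite, then $\Sigma_0=\pi\rho(0)$.

Our third result is that $\chi_B>0$ at every coupling and temperature, in Yang-Mills theory and in QCD with massive sea quarks. To our knowledge this is the first proof of a Banks-Casher condensate in a four-dimensional nonabelian gauge theory that extends to weak coupling.

Several ingredients are borrowed. Writing an index as the flux of a current goes back to Kiskis and Callias [17]. Comparing operators that agree outside a set is the idea of the relative index theorem [18]. The regulator uses finite propagation speed [19], and redrawing a region is a standard device for disordered systems [20]. The new steps are the bound (4) on a current built from both backgrounds, and its use to prove (6).

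Throughout, the gauge field lives on a periodic lattice of spacing $a$ in $d=2$ or $4$ dimensions, with at least five sites in each direction. Its measure is positive and invariant under lattice translations. The quarks live in the continuum and couple to a smooth interpolated field [21], so chiral symmetry and the index theorem are exact. We require the field in each cell to be a fixed function of that cell's links, with field strength bounded by a constant $F_0$. The set $B$ is a union of closed cells, and we redraw the links that belong to no cell outside it. The region $\Omega$ contains $B$ with a margin $a$ in every coordinate.

## II. Closed Wilson lines as membranes in 2-dimensional U(1) gauge theory

The right side of (6) can be evaluated in quenched compact $U(1)$ theory in two dimensions. Each plaquette has an angle $\vartheta\in(-\pi,\pi)$ with weight $\exp(\beta\cos\vartheta)$, where $\beta=1/e^2a^2$. We interpolate by spreading the flux $\vartheta$ over the plaquette with a fixed smooth profile. Then
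$$Q=\frac1{2\pi}\sum\vartheta,\qquad \chi=\frac{\langle\vartheta^2\rangle}{4\pi^2a^2}, \tag{7}$$
where $\chi$ is the usual infinite-volume susceptibility. A membrane is a closed Wilson line. For $g=\exp(i\omega)$, Eq. (2) reads $n=\oint d\omega/2\pi$.

Let $B$ consist of $P$ plaquettes approximating a disk of radius $R$. The exterior links fix the flux through $B$ to some value $\alpha$, but only modulo $2\pi$. Apart from this constraint the angles in $B$ are independent. If $f_P$ is the probability density of a sum of $P$ independent angles, the flux $\alpha+2\pi k$ has conditional probability
$$w_k=\frac{f_P(\alpha+2\pi k)}{\sum_l f_P(\alpha+2\pi l)} . \tag{8}$$

As $P\to\infty$ the denominator tends to $1/2\pi$ uniformly in $\alpha$, by Poisson summation. The local limit theorem for bounded densities says that $\sqrt P f_P(\sqrt P\,y)$ tends uniformly to a Gaussian of variance $\langle\vartheta^2\rangle$. The conditional variance is $\frac12\sum w_kw_l(k-l)^2$. Keeping only $|k|,|l|\le T\sqrt P$ bounds it below by a Gaussian Riemann sum. Taking $P\to\infty$ and then $T\to\infty$ gives $\liminf\chi_B\ge\chi$.

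Now take $M$ to be a circle of radius $R+O(a)$. The numerator and denominator of (6) are both linear in $R$, and $R\to\infty$ gives
$$\Sigma_0\ge\sqrt{\frac{\chi}{2\pi}} . \tag{9}$$
As $a\to0$ the right side tends to $e/(2\pi)^{3/2}$, so the bound has physical size. The relation between flux fluctuations and low modes in this model is known [22]. There it rests on the explicit solution of the two-dimensional Dirac equation. The derivation of (6) that follows needs no such solution, and is the same in four dimensions.

## III. Anomaly inflow, transverse motion, and the quark condensate

Let $D=\gamma_\mu(\partial_\mu+A_\mu)$, with orthonormal modes $D\psi_k=i\lambda_k\psi_k$. We orient the torus so that the index of $D$ is $Q$.

We need a regulator that preserves both chirality and strict locality. Fix $\epsilon<a/2$ and a smooth even function $f\ge0$ of unit integral, supported in $(-\epsilon,\epsilon)$. Define
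$$\Phi=\int dt\,f(t)\,e^{tD},\qquad G=\Phi\,(D+m)^{-1}. \tag{10}$$
Then $\Phi\psi_k=\varphi(\lambda_k)\psi_k$, where $\varphi$ is real, even and rapidly decreasing, with $|\varphi|\le\varphi(0)=1$. Both operators have smooth kernels, and $\Phi$ commutes with $D$ and $\gamma_5$.

The equation $\partial_t\psi=D\psi$ is symmetric hyperbolic and propagates with unit speed in any gauge field [19]. Hence $\Phi(x,y)$ vanishes for $|x-y|\ge\epsilon$. Moreover $\Phi(x,y)$ and $\Phi(y,x)$ depend only on the field within $\epsilon$ of $x$.

The scalar and pseudoscalar densities are
$$\sigma(x)={\rm tr}\,(\Phi G)(x,x)=\sum_k\varphi(\lambda_k)^2\,\frac{m\,|\psi_k(x)|^2}{m^2+\lambda_k^2}, \tag{11}$$
$$p(x)=m\,{\rm tr}\,\gamma_5(\Phi G)(x,x)=\sum_k\varphi(\lambda_k)^2\,\frac{m^2\,\psi_k^\dagger\gamma_5\psi_k(x)}{m^2+\lambda_k^2}. \tag{12}$$
Terms odd in $\lambda_k$ have cancelled between $\psi_k$ and $\gamma_5\psi_k$. These formulas give $|p|\le m\sigma$. Only zero modes contribute to the integral of (12), so
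$$\int p(x)\,dx=Q \tag{13}$$
for every $m$. Let $\|\cdot\|$ be the Hilbert-Schmidt norm on spin and color. The mode expansion also gives the Ward identity
$$\sigma(x)=m\int\|G(x,y)\|^2dy=m\int\|G(y,x)\|^2dy . \tag{14}$$

Outside $B$ we identify the two gauge fields, and for $x,z\notin B$ we set
$$X(x,z)=m\int_{y\notin B}G(x,y)\,\gamma_5\,G'(y,z)\,dy,\qquad j_\mu(x)={\rm tr}\,\gamma_\mu X(x,x). \tag{15}$$
The current is gauge invariant. Since $\gamma_5G'(y,x)=G'(x,y)^\dagger\gamma_5$, it is the axial current between two quark waves emitted from the same source, one in each background. Applying the Cauchy-Schwarz inequality and (14) to its component along any unit vector gives $|j_\perp|\le\sqrt{\sigma\sigma'}$. This completes the proof of (4).

To find the divergence, let $D+m$ act on $X$ from the left and $D'+m$ from the right. Outside $B$ the mass and potential terms cancel in the trace of the difference, so
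$$\begin{aligned}\partial_\mu j_\mu(x)&={\rm tr}\,\big[(D+m)X-X(D'+m)\big](x,x)\\ &=m\int_{y\notin B}{\rm tr}\,\big[\Phi(x,y)\gamma_5G'(y,x)-G(x,y)\gamma_5\Phi'(y,x)\big]dy .\end{aligned} \tag{16}$$
Suppose $x$ is farther than $\epsilon$ from $B$. Then the kernels $\Phi$ and $\Phi'$ in (16) can be interchanged, and they vanish for $y\in B$. The integral therefore extends over the whole torus, and (12) gives
$$\partial_\mu j_\mu=p'-p . \tag{17}$$
Integrating over the exterior of $\Omega$ and using (13), we find
$$n=\int_\Omega(p'-p)-\oint_Mj\cdot dS . \tag{18}$$
Together with (2), this is the inflow law (3).

Equation (17) also relates the surface currents to transverse motion. Displace a smooth membrane along its normal by an arbitrary small function $\xi$. Cartan's formula for the variation of the flux form gives
$$\delta_\xi(j_\perp dS)=\big[\xi\,(p'-p)-\nabla_\parallel\cdot(\xi\,j_\parallel)\big]dS . \tag{19}$$
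Up to the mass term, the change of the inflow at each point is supplied by the current flowing along the membrane. This holds for any curvature. Under a finite displacement that stays clear of $B$, the total flux changes by exactly the integral of $p'-p$ over the region swept out.

We now average over gauge fields. Put
$$s=\oint_M\sigma\,dS,\qquad u=m\int_\Omega\sigma .$$
Equations (4) and (18), with Cauchy-Schwarz on $M$, give $|n|\le\sqrt{ss'}+u+u'$. Also $|n|\le n_0$, where $n_0$ depends only on the gauge group, $F_0$ and $|B|$, because the topological densities differ only in $B$. Therefore
$$|n|\le\sqrt{ss'}+\min(u+u',n_0)\le\sqrt{ss'}+\sqrt{n_0(u+u')} . \tag{20}$$

Let $E$ denote the average at fixed exterior. Under $E$ the fields $A$ and $A'$ are independent and identically distributed. Hence $E\,n^2=2\,{\rm Var}(Q|{\rm ext})$ and $E\,ss'=(E\,s)^2$. The triangle inequality in $L^2$ turns (20) into
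$$\sqrt{2\,{\rm Var}(Q|{\rm ext})}\le E\,s+\sqrt{2n_0\,E\,u}. \tag{21}$$

Average (21) over the exterior field and over translations of $M$ by vectors in $[-a/2,a/2]^d$. The margin around $B$ keeps every translate admissible. Since $\langle\sigma(x)\rangle$ is periodic, this replaces it by $\Sigma(m)=V^{-1}\int\langle\sigma\rangle$. Writing $v=\sqrt{2\chi_B|B|}$ and using concavity of the square root, we obtain
$$v\le|M|\,\Sigma(m)+\sqrt{2n_0|\Omega|\,m\Sigma(m)} . \tag{22}$$
This holds for every mass and volume, with no clustering assumption. Either $\Sigma(m)\ge v/|M|$, or we may bound $\Sigma$ by $v/|M|$ under the square root. In both cases
$$\Sigma(m)\ge\frac{v}{|M|}-\sqrt{\frac{2n_0|\Omega|\,v\,m}{|M|^3}} . \tag{23}$$
Since $v\le n_0$, the correction is $O(\sqrt m)$ uniformly in the volume. We may thus take $V\to\infty$ first, along any sequence on which $\nu$ and $\chi_B$ converge, and (6) follows.

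To see that such sequences exist and that the bound concerns only low modes, we need one ultraviolet estimate. The operator $-D^2$ differs from the covariant Laplacian by a matrix of norm $O(F_0)$. By the diamagnetic inequality [23], its heat kernel is bounded by $\exp(CF_0t)$ times the free scalar kernel. Choosing $t=\Lambda^{-2}$ gives
$$\sum_{|\lambda_k|\le\Lambda}|\psi_k(x)|^2\le C\Lambda^d\qquad(\Lambda\ge1/a), \tag{24}$$
uniformly in the field and the volume. The functions $\nu$ therefore have convergent subsequences. Also, for any $\lambda_0>0$, the modes above $\lambda_0$ contribute only $O(m/\lambda_0^2)$ to (11). Thus
$$\liminf_{m\to0}\int_{[0,\lambda_0]}\frac{m\,d\nu(\lambda)}{m^2+\lambda^2}\ge\frac{v}{|M|}, \tag{25}$$
in which the regulator no longer appears. If $\nu(\lambda)\le c\lambda$ near zero, the left side is at most $\pi c/2$. Hence $\limsup_{\lambda\to0}\nu(\lambda)/\lambda\ge2v/\pi|M|$. For $v>0$ this excludes a spectral gap and every spectral density that vanishes at the origin.

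A nonzero $\rho(0)$ does not by itself imply Goldstone propagation, since localized modes can also saturate the Ward identity [24]. Inflow gives more. For $r>\epsilon$, let $\Omega_r$ be the set of points within $r$ of $\Omega$, and let $Y$ be its complement. Define $j^Y$ by restricting the sources in (15) to $y\in Y$.

Equation (16) holds with the same restriction. Interchange $\Phi$ and $\Phi'$ as before, and integrate over $x$ outside $\Omega$. For $y\in Y$ these kernels vanish when $x\in\Omega$, so the $x$ integral extends over the torus and gives $p'(y)-p(y)$. Therefore
$$n=\int_{\Omega_r}(p'-p)-\oint_Mj^Y\cdot dS . \tag{26}$$
The bound on $j^Y$ involves only the part of (14) with $|x-y|>r$.

Let $C_\pi(z)$ be $\langle\|G(x,x+z)\|^2\rangle$ averaged over $x$. This is the valence pion correlator, and $\Sigma=m\int C_\pi$. Repeating (20)-(22) gives
$$v\le|M|\;m\!\int_{|z|>r}\!C_\pi(z)\,dz+\sqrt{2n_0|\Omega_r|\,m\Sigma(m)} . \tag{27}$$

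In infinite volume, $m\Sigma(m)$ tends to $\nu(0)$, the density of exact zero modes. If this is nonzero, the condensate diverges as $1/m$. Otherwise, for $v>0$, choose $r=r(m)$ so that $|\Omega_r|=v^2/8n_0m\Sigma(m)$. Then $r(m)\to\infty$ and
$$m\int_{|z|>r(m)}C_\pi(z)\,dz\ge\frac{v}{2|M|} . \tag{28}$$
In particular, no bound $C_\pi(z)\le h(z)/m$ can hold with a fixed integrable function $h$. For $d=4$ at zero temperature with bounded $\Sigma$, the distance $r(m)$ grows as $m^{-1/4}$.

To summarize, the winding number of $g$ must be absorbed by zero modes or carried through every surrounding membrane to large distances. Either alternative requires a condensate.

## IV. Membranes in 4D Yang-Mills theory and QCD

It remains to show that $v>0$ for $SU(N_c)$ in four dimensions. The argument applies to any interpolation with the properties listed in Section I for which $Q$ is not almost surely constant. We first check that one exists, following the cell-by-cell constructions of Ref. [21].

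Give each link its prescribed holonomy. Give each plaquette the constant field strength determined by the shortest logarithm of its holonomy. Now suppose that the field is defined on the boundary of a cell of dimension 3 or 4. The bundle on that boundary is trivial, because $\pi_1(SU(N_c))=\pi_2(SU(N_c))=0$. Choose a single gauge on it, and extend the potential inward by a fixed linear extension map.

This can be done with uniform bounds. By induction, the boundary potentials and transition functions lie in a compact family of smooth data. A gauge can be chosen continuously near each member of the family, so finitely many continuous choices cover all cases. The extension is then a measurable function of the links, and again lies in a compact family. Near flat data we use the choice that gives a small potential. Making the choice once for each gauge orbit of the cell's links ensures covariance for almost every configuration.

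Finally, pull the field back by $x_\mu\to\tau(x_\mu)$, where $\tau$ is smooth and nondecreasing, vanishes near zero, and obeys $\tau(x+a)=\tau(x)+a$. This removes the kinks between cells. The result is smooth and local, with $|F|\le F_0={\rm const}/a^2$.

To see that $Q$ is not constant, discretize a smooth field of charge 0 or 1 on a sufficiently fine lattice. In suitable gauges on each cell, the original and interpolated bundles have uniformly close transition functions, so they are isomorphic. This remains true for an open set of links. Both charges therefore have positive Haar measure.

Now let the weight be $\exp(-S)$ times Haar measure. We need only that changing one link changes $S$ by at most a constant $b$, independent of the volume. For the Wilson action, $b=12\beta$.

Massive sea quarks preserve this property. With the same Dirac operator and a proper-time cutoff, a flavor of mass $m_f>0$ adds
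$$S_f=\sum_kh(\lambda_k),\qquad h(\lambda)=\frac12\int_{a^2}^\infty\frac{dt}{t}\,e^{-t(\lambda^2+m_f^2)} . \tag{29}$$
The function $h$ is of Schwartz class. Cut off its Fourier transform smoothly, so that it vanishes beyond a distance $R$. By finite propagation speed, the cut-off part gives the same action density for $A$ and $A'$ at points farther than $R$ from the altered cells. By (24), the density from the remainder is uniformly smaller than any power of $1/R$. The change of the action density is thus uniformly bounded and decays faster than any power of the distance. Its integral is bounded, so each flavor adds a finite amount to $b$.

Take $B$ to be the eight hypercubes containing one link, and redraw that link. Then $n$ is a function of the 135 links of $B$ and of the new link. This function does not depend on the volume or on the action. Let $w_0$ be the Haar probability that $n\ne0$.

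For at least one of the four link directions, $w_0>0$. Otherwise we could replace all links by independent copies, one at a time, and almost surely never change $Q$. That would make $Q$ constant on the fine lattice considered above.

In the interacting measure, the conditional density of any link is at least $\exp(-b)$. The joint density of our 136 variables is therefore at least $\exp(-136b)$. Since $n$ is an integer, $\sqrt{E\,n^2}\ge{\rm Prob}(n\ne0\,|\,{\rm ext})$, and so $v\ge w_0\exp(-136b)$. Choosing $\Omega$ to be a hypercube of side $4a$ in (6), we conclude that
$$\Sigma_0\ge\frac{w_0\,e^{-136\,b}}{512\,a^3}>0 . \tag{30}$$
The constant $w_0$ depends only on $N_c$ and the interpolation. The time extent may be held fixed as $V\to\infty$, so the result also holds at finite temperature.

We have shown that the valence condensate is nonzero for every $N_c\ge2$ and every finite $\beta$, with any number of massive sea quarks. Confinement was not used.

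The explicit constant in (30) comes from a membrane of cutoff size and is very small. The general bound (6) also allows membranes of physical size. For a ball of radius $R\gg a$ it reads, up to relative corrections of order $a/R$,
$$\Sigma_0\ge\frac{\sqrt{\chi_B}}{2\pi R} . \tag{31}$$
This has the form of the instanton liquid estimate [11], in which the condensate is proportional to the square root of the instanton density divided by the instanton radius. We expect $\chi_B$ to approach $\chi$ once $R$ exceeds the correlation length. We have not proved this in four dimensions, and (30) does not depend on it.

## V. Discussion

The inflow condition of Ref. [3] has an exact counterpart in Eq. (3), and the relation between surface currents and transverse motion has one in Eq. (19). The two consequences proposed there, a condensate and long-range pion propagation, follow for valence quarks as Eqs. (30) and (28). Our membrane is an arbitrary closed surface. The argument neither assumes nor establishes that typical fields consist of thin dipole layers.

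The proof also has a conditional version for the overlap operator [25]. In lattice units let ${\cal G}=[(1-m/2)D_{\rm ov}+m]^{-1}$. The lattice index theorem gives $m\,{\rm Tr}\,\gamma_5{\cal G}=(1-m/2)Q$, and the resolvent identity then gives
$$n=-m\,{\rm Tr}\,\gamma_5\,{\cal G}'\,(D'_{\rm ov}-D_{\rm ov})\,{\cal G} . \tag{32}$$
Suppose that, with probability at least $w$, redrawing $B$ changes the index while $\|(D'_{\rm ov}-D_{\rm ov})(x,y)\|\le k(x,y)$. Here $w>0$ and the summable function $k$ must be independent of the volume. Cauchy-Schwarz applied to (32) then yields $\Sigma_0\ge w/\sum_{x,y}k(x,y)$. We have not proved this locality hypothesis, which is why the unconditional result uses interpolated fields.

Two limits remain open. The first is the four-dimensional continuum limit, which requires control of $\chi_B$ for bags of physical size. It also involves the logarithmic renormalization of the scalar density, since (31) bounds the bare condensate.

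The second is the limit of massless sea quarks, where our constant $b$ diverges. We therefore make no claim about effective $U(1)_A$ restoration. The inequality (22) does remain valid for equal sea and valence masses. It shows that if the condensate vanishes in that chiral limit, then $\chi_B$ must vanish for every fixed bag. If $\Sigma=O(m)$, then $\chi_B=O(m^2)$. To prove chiral symmetry breaking in massless QCD at fixed cutoff, it would thus suffice to find one finite bag whose topological charge still fluctuates when the exterior field is held fixed.
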